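\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\CPre}{\mathsf{CPre}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1:}}

\begin{document}

\title{Solving Emerson-Lei Games Below the Size of the Zielonka Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Zielonka tree of an Emerson-Lei objective over $k$ colors can have $k!$ leaves, and the known fixed-parameter algorithms for Emerson-Lei games all pay at least this factor. We show that it can be undercut exponentially. For every $\varepsilon>0$, we give a randomized symbolic algorithm that computes the winning regions in expected time $k!/(2-\varepsilon)^k$ times a polynomial in the size of the game, whose degree depends on $\varepsilon$. The algorithm never errs and runs in polynomial space.

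We also show that little room is left. An algorithm that sees the arena only through the controllable predecessor function needs $\Omega(k!/2^k)$ evaluations of it, and $k!$ evaluations if it is deterministic. In this model, the constant $2$ is thus optimal and randomization is necessary. For explicit arenas, a factor $(k!)^{1-\delta}$ would yield an exponential speed-up for the satisfiability of general Boolean circuits.
\end{abstract}

\section{Introduction}

Reactive synthesis is commonly carried out by solving a two-player game of infinite duration~\cite{PR89}. Emerson-Lei objectives~\cite{EL87} are a convenient way to specify the winner of such a game: nodes carry colors, and an arbitrary Boolean formula $\varphi$ says which sets of colors may recur forever. In this work, we ask how the cost of solving these games depends on the number $k$ of colors. We write $n$ and $m$ for the numbers of nodes and edges.

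The problem is \textsc{PSpace}-complete~\cite{HD05}, and Calude et al.~\cite{CJKLS22} solve it in time $k^{\Oh(k)}n^{\Oh(1)}$ by way of parity games. Hausmann, Lehaut and Piterman~\cite{HLP23} turn the Zielonka tree~\cite{Zie98,DJW97} of the objective into a system of fixpoint equations and obtain a direct symbolic algorithm with running time $\Oh(k!\cdot m\cdot n^k)$. The best bound to date is due to Hausmann, Jurdzi\'nski and Piterman~\cite{HJP26}. Extending work on Rabin games~\cite{MST24}, they achieve time
\[
\Oh(k!\cdot m\cdot k\log k\cdot |U(n,k/2)|),
\]
where $U(n,k/2)$ is a universal tree of size at most $n^{\log k+\Oh(1)}$. They also give a symbolic algorithm with a larger quasipolynomial factor. Read as fixed-parameter bounds, these are $k!\cdot(1+\varepsilon)^k\cdot\poly(n)$ for every $\varepsilon>0$. The factorial can be traded for a factor $2^n$~\cite{LKX25}. Polynomial-time algorithms for parity games have recently been announced (see~\cite{Com26} and the references there), but on the product of the arena with the Zielonka tree their bounds are a high power of $k!$. To our knowledge, no bound $f(k)\cdot\poly(n)$ with $f(k)=\Oh(k!)$ was known.

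We show that, for every $\varepsilon>0$, the winning regions can be computed symbolically, without error and in polynomial space, in expected time
\[
\frac{k!}{(2-\varepsilon)^k}\cdot(m+|\varphi|)\cdot n^{\Oh_\varepsilon(1)} .
\]
The exponent of $n$ is large. The gain over~\cite{HJP26} is exponential in $k$ once $k$ exceeds a sufficiently large constant multiple of $\log n$. For fewer colors, or for objectives with small Zielonka trees, their bound remains the better one. We compute winning regions and do not output strategies.

Our starting point is the recursion with bounded dominion sizes of Parys~\cite{Par19} and Lehtinen et al.~\cite{LPSW22}, which~\cite{HJP26} extends to Emerson-Lei games. The saving comes from an idea in the evaluation of AND-OR trees~\cite{Sni85,SW86}: if children are tried in random order, a decisive one is met halfway on average. This idea does not transfer directly. A recursive call returns a \emph{set} of nodes, different nodes are decided by different children, and so the loop over the children cannot stop early. We instead charge the work to individual nodes, and use random \emph{audits} to find the nodes that tend to be decided late. These nodes are made cheaper by a change of weights. Adaptive reweighting is central to recent algorithms for mean-payoff games and contractions~\cite{OAI26a,SF26}, and we claim no novelty for keeping one weight per node and player. The new ingredients are the audits and the analysis that goes with them.

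We complement the algorithm by two lower bounds. The first is unconditional and concerns algorithms that, like ours and that of~\cite{HLP23}, use the controllable predecessor function as a black box. Together with our algorithm, it determines the randomized complexity in this model as $k!\cdot2^{-k+o(k)}$ for $k^2\le n\le 2^{o(k)}$. The second concerns arbitrary algorithms. Time $2^{o(k\log k)}\poly(n)$ was previously excluded under the Exponential Time Hypothesis~\cite{CJKLS22,CPPST24}, but refutations of that hypothesis have now been announced~\cite{OAI26b,Cla26}. We show that already a factor $(k!)^{1-\delta}$ would give an exponential speed-up for circuit satisfiability. No such speed-up is known to follow from these refutations, even for CNF formulas of unbounded width~\cite{KPSXZ26}.

Section~\ref{sec:prelim} fixes notation for games and Zielonka trees and recalls how dominions decompose. Section~\ref{sec:solve} presents the algorithm, and Section~\ref{sec:lower} the lower bounds. Proofs that are not given in the main text appear in full in the appendix.

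\section{Emerson-Lei Games, Zielonka Trees and Dominions}\label{sec:prelim}

The material in this section is standard; our notation is close to that of~\cite{HLP23}.

\paragraph{Emerson-Lei games.}
An \emph{arena} is a finite directed graph in which every node has a successor and belongs to one of the players $\exists$ and $\forall$. The owner of the current node picks the next one. We split the nodes into a set $V$ of $n\ge1$ ordinary nodes and a set of \emph{intermediate} nodes, which must induce an acyclic graph. In an \emph{explicit} arena there are no intermediate nodes. They arise in symbolic game structures, where one step consists of moves of both players~\cite{HLP23}. We always regard a play as the sequence of nodes from $V$ that it visits.

An \emph{Emerson-Lei game} adds to the arena a set $C$ of $k$ colors, a coloring $\gamma:V\to2^C$, and a Boolean formula $\varphi$ over atoms $\Inf\,c$ with $c\in C$. A set $I\subseteq C$ satisfies $\Inf\,c$ if $c\in I$. We say that $I$ \emph{favors} $\exists$ if $I\models\varphi$, and that it favors $\forall$ otherwise. A play is won by the player favored by the set of colors that it visits infinitely often. Games with $\omega$-regular objectives are determined (see~\cite{Zie98}), so the two winning regions partition $V$.

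For a player $x$ and $X\subseteq V$, the \emph{controllable predecessor} $\CPre_x(X)$ is the set of $v\in V$ from which $x$ can force the next node of the play into $X$. It can be computed in time $\Oh(m)$, and $\CPre_\forall(X)=V\setminus\CPre_\exists(V\setminus X)$.

\paragraph{Zielonka trees.}
The \emph{Zielonka tree} $\mathcal Z_\varphi$ has vertices $s$ with labels $l(s)\subseteq C$. The root $r$ has label $C$. The set $R(s)$ of children of $s$ contains one vertex for each maximal subset of $l(s)$ that favors the other player than $l(s)$ does, labeled with that subset. We say that $s$ favors the player that $l(s)$ favors, and put
\[
d_s=|l(s)|,\qquad V_s=\{v\in V\mid\gamma(v)\subseteq l(s)\}.
\]
Children are ordered lexicographically by their labels. These labels form an antichain, so the LYM inequality~\cite{Lub66} gives
\begin{equation}\label{eq:lym}
\textstyle\sum_{t\in R(s)}\binom{d_s}{d_t}^{-1}\le1 .
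\end{equation}

\begin{example}\label{ex:even}
Let $\varphi_k$ state that the number of colors visited only finitely often is even. This can be written as a formula of size $\Oh(k^2)$. Deleting any one color from a label changes the favored player. Hence every vertex $s$ has $d_s$ children, and the tree has $k!$ leaves.
\end{example}

\paragraph{Dominions.}
Instead of subarenas, we work with dominions relative to a set of nodes that a player has already been granted.

\begin{definition}
Let $X\subseteq V$. A set $D\subseteq V\setminus X$ is an \emph{$x$-dominion over $X$} if, from every node of $D$, player $x$ can ensure the following: either the play stays in $D$ and is won by $x$, or its first node outside $D$ lies in $X$.
\end{definition}

The winning region of $x$ is an $x$-dominion over $\emptyset$. The next lemma is a form of the classical analysis of Muller games~\cite{Zie98,DJW97}.

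\begin{lemma}\label{lem:dom}
Let $D$ be an $x$-dominion over $X$.
\begin{enumerate}
\item If $X\subseteq Y$, then $D\setminus Y$ is an $x$-dominion over $Y$.
\item If $D'$ is an $x$-dominion over $X\cup D$, then $D\cup D'$ is an $x$-dominion over $X$.
\item Let $D\subseteq V_s$, where $s$ favors the opponent of $x$. Then $D$ has a partition $D_1,\dots,D_h$ with the following property. Each $D_a$ is an $x$-dominion over $X_a=X\cup D_1\cup\dots\cup D_{a-1}$, and we have $D_a\subseteq\CPre_x(X_a)$ or $D_a\subseteq V_t$ for some $t\in R(s)$.
\end{enumerate}
\end{lemma}

\section{Solving Emerson-Lei Games with Random Audits}\label{sec:solve}

We now describe a recursion over $\mathcal Z_\varphi$ that saves a factor of almost $2$ per color. It depends on an integer $q\ge12$, from which we derive the constants
\[
\eta=\frac1{8q^2\lceil\ln q\rceil},\qquad\theta=1+\eta,\qquad\mu=1-2q\eta^2 .
\]
The \emph{share} of a child $t\in R(s)$ estimates its part of the work at $s$. It is defined by $p_t=\binom{d_s+q^2}{d_s-d_t}^{-1}$. Since $1\le d_s-d_t\le d_s$, the binomial coefficient is at least $q^2$ and at least $\binom{d_s}{d_t}$. With~\eqref{eq:lym} we get
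\begin{equation}\label{eq:share}
\textstyle p_t\le1/q^2,\qquad\sum_{t\in R(s)}p_t\le1 .
\end{equation}

\paragraph{Weights and stamps.}
A call $\Solve(s,A,w,o)$ takes four arguments:
\begin{itemize}
\item a vertex $s$ of $\mathcal Z_\varphi$, represented by its label;
\item a pair $A=(A_\exists,A_\forall)$ of disjoint subsets of $V$ such that the set $U=V\setminus(A_\exists\cup A_\forall)$ of \emph{open} nodes is contained in $V_s$;
\item a pair $w=(w_\exists,w_\forall)$ of positive weight functions on $V$, extended to sets by summation;
\item a direction $o\in\{\rightarrow,\leftarrow\}$ in which to go through the children of $s$.
\end{itemize}
An $x$-dominion $D$ over $A_x$ is \emph{light} for the call if $D\subseteq U$ and $w_x(D)\le1$. The task of the call is to distribute the open nodes among the players so that both receive all their light dominions. Other nodes may go to either player.

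Throughout, $i$ is the player favored by $s$, and $j$ is the opponent. The call moves nodes to $A_j$ and finally gives the remaining ones to $i$. It also returns a \emph{stamp} $\rho(v)\in[0,1]$ for each node $v$, namely the total share of the children that were started while $v$ was open.

\paragraph{Audits.}
Intuitively, each node pays for a call in proportion to its stamp, and heavy nodes pay less than light ones. A preliminary call with slightly larger weights for $j$ ensures that almost all of what is left of a light $j$-dominion is removed in a single step, typically by one child. If the call is run once in each direction, then the two stamps of the nodes removed in this way sum to at most about $1$. So these nodes pay about $1/2$ when the direction is random.

An audit performs both runs for a child $t$ and \emph{flags} the nodes whose stamps sum to more than $1+1/q$. As the roles of the players are swapped at $t$, the flagged nodes make up very little of any light $i$-dominion. We can therefore raise their $i$-weight, which makes them cheap for all later children. Auditing every child would double the work, so only about $q$ random children are audited. This suffices to catch a frequently late node early.

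In Algorithm~\ref{alg:solve}, $U$ always denotes the current set $V\setminus(A_\exists\cup A_\forall)$, and $w^+$ is given by $w^+_i=w_i$ and $w^+_j=\theta w_j$. Arguments are passed by value, and all random choices are independent.

\begin{algorithm}[t]
\caption{$\Solve(s,A,w,o)$, where $s$ favors $i$ and $j$ is the opponent}\label{alg:solve}
\begin{tabular}{r@{\ \ }l}
1:& $\rho\gets0$; move all $v\in U$ with $w_i(v)>1$ to $A_j$,\\
  & then move all $v\in U$ with $w_j(v)>1$ to $A_i$\\
2:& \textbf{if} $U=\emptyset$ \textbf{then return} $(A,\rho)$\\
3:& $(W,\_)\gets\Solve(s,A,w^+,\rightarrow)$; \ $A_j\gets W_j$\\
4:& $A_j\gets A_j\cup(U\cap\CPre_j(A_j))$\\
5:& $u_i\gets\mu w_i$; \ $u_j\gets w_j$\\
6:& \textbf{for} $t\in R(s)$, in direction $o$, \textbf{do}\\
7:& \quad $\rho(v)\gets\rho(v)+p_t$ for all $v\in U$\\
8:& \quad $A^t_i\gets A_i\cup(U\setminus V_t)$; \ $A^t_j\gets A_j$\\
9:& \quad draw a direction $o'$ uniformly; \ $(W,\rho')\gets\Solve(t,A^t,u,o')$\\
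10:& \quad toss a coin that shows heads with probability $qp_t$;\\
   & \quad \textbf{if} heads and this loop has made fewer than $2q$ audits \textbf{then} audit:\\
11:& \qquad $(\_,\rho'')\gets\Solve(t,A^t,u,\text{opposite of }o')$\\
12:& \qquad flag all $v$ with $\rho'(v)+\rho''(v)>1+1/q$, putting $u_i(v)\gets\theta u_i(v)$\\
13:& \quad $A_j\gets W_j$\\
14:& $(W,\_)\gets\Solve(s,A,w^+,\rightarrow)$; \ $A_j\gets W_j$\\
15:& $A_i\gets A_i\cup U$; \ \textbf{return} $(A,\rho)$
\end{tabular}
\end{algorithm}

\paragraph{Correctness.}
The following guarantees hold for \emph{all} outcomes of the random choices. The second one is what makes audits safe.

\begin{lemma}\label{lem:inv}
Every call $\Solve(s,A,w,o)$ terminates and returns a partition $(W_\exists,W_\forall)$ of $V$ with $A_\exists\subseteq W_\exists$ and $A_\forall\subseteq W_\forall$. Moreover:
\begin{enumerate}
\item For both players $x$, every light $x$-dominion is contained in $W_x$.
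\item Let $j$ be the player not favored by $s$, and let $D$ be a light $j$-dominion. If $\rho'$ and $\rho''$ are returned by two runs with the same $s,A,w$ and opposite directions, then
$w_j(\{v\in D\mid\rho'(v)+\rho''(v)>1+1/q\})\le\eta$.
\end{enumerate}
\end{lemma}

The \emph{main call} is $\Solve(r,(\emptyset,\emptyset),w,\rightarrow)$ with all weights equal to $1/n$. Both winning regions are light for it, so we obtain:

\begin{theorem}\label{thm:correct}
Every run of the main call returns the two winning regions.
\end{theorem}

\paragraph{Complexity.}
A call is \emph{proper} if it gets past line~2. We charge $4^{d_s}$ for each proper call at a vertex $s$. The \emph{cost} of a call is the sum of the charges for the call itself and for all calls below it.

\begin{lemma}\label{lem:impl}
A run of the main call of cost $K$ evaluates $\CPre$ at most $K$ times and does not otherwise access the arena. Its remaining work consists of $K\cdot\poly(k,q,\log n)$ Boolean operations and emptiness tests on subsets of $V$, evaluations of $\varphi$, coin tosses and bit operations. It stores $\poly(k,q,\log n)$ sets and bits at any time.
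\end{lemma}

To bound the cost, we put
\[
\alpha=\frac{\ln q}{\ln\theta},\qquad\kappa=\mu^{-\alpha},\qquad
\beta=\kappa\Big(\frac12+\frac{13}q\Big),\qquad
B(d)=q\,\beta^d\,\frac{(d+q^2)!}{(q^2)!}.
\]
The \emph{potential} of a node in a call with weights $w$ is $\psi(v)=(w_\exists(v)w_\forall(v))^{-\alpha}$. Multiplying one of its weights by $\theta$ divides the potential by $q$. The next lemma is the core of the analysis; it makes precise that nodes pay according to their stamps.

\begin{lemma}\label{lem:cost}
A call at vertex $s$ that starts with open nodes $U$ and returns stamps $\rho$ has expected cost at most
\[
B(d_s)\sum_{v\in U}\psi(v)\Big(\mathbb E[\rho(v)]+\frac{12}q\Big).
\]
\end{lemma}

\begin{theorem}\label{thm:cost}
We have $\alpha\le16q^2\lceil\ln q\rceil^2$, and the expected cost of the main call is at most
\[
2q\,(k+1)^{q^2}\cdot n^{2\alpha+1}\cdot\Big(\frac12+\frac{17}q\Big)^k\cdot k! .
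\]
\end{theorem}
\begin{proof}
From $\ln\theta\ge\eta/2$ we get $\alpha\le2(\ln q)/\eta$, which gives the first claim. As $-\ln\mu\le4q\eta^2$, we have $\kappa\le e^{8q\eta\ln q}\le e^{1/q}\le1+2/q$, and hence $\beta\le1/2+17/q$. In the main call every node has potential $n^{2\alpha}$, so Lemma~\ref{lem:cost} bounds the expected cost by $2n^{2\alpha+1}B(k)$. Finally, $B(k)=q\beta^kk!\binom{k+q^2}{k}$ and $\binom{k+q^2}{k}\le(k+1)^{q^2}$.\qed
\end{proof}

Theorems~\ref{thm:correct} and~\ref{thm:cost} and Lemma~\ref{lem:impl} together yield our main result.

\begin{corollary}\label{cor:main}
For every fixed $\varepsilon\in(0,1)$, the winning regions of Emerson-Lei games with $n$ nodes, $m$ edges, $k$ colors and formula $\varphi$ can be computed by a symbolic algorithm that never errs, uses polynomial space, and runs in expected time
\[
\Oh\Big(\frac{k!}{(2-\varepsilon)^k}\cdot(m+|\varphi|)\cdot n^{a}\Big),
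\qquad a=\Oh\big(\varepsilon^{-2}\log^2(2/\varepsilon)\big).
\]
If $n=2^{o(k)}$, then $k!\cdot2^{-k+o(k)}$ evaluations of $\CPre$ suffice in expectation.
\end{corollary}
\begin{proof}
Take $q=\lceil68/\varepsilon\rceil$. Then $1/2+17/q\le1/2+\varepsilon/4<1/(2-\varepsilon)$, and the strict inequality absorbs all factors that are polynomial in $k$. For the last claim, let $q$ tend to infinity so slowly that $q^2\log^2q\cdot\log(nk)=o(k)$.\qed
\end{proof}

\begin{remark}
The Zielonka tree is never built. For the objective in Example~\ref{ex:even} and $n=2^{o(k)}$, the algorithm visits only a fraction $2^{-k+o(k)}$ of its vertices in expectation, on every arena.
\end{remark}

\section{Lower Bounds for Emerson-Lei Games}\label{sec:lower}

In this section we examine how far Corollary~\ref{cor:main} can be improved, first by symbolic algorithms and then by arbitrary ones.

\subsection{Black-Box Algorithms}

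A \emph{black-box algorithm} is given $V$, $\gamma$ and $\varphi$, and learns about the arena only through queries $X\mapsto\CPre_\exists(X)$. It has to work for all arenas over $V$, including those with intermediate nodes, and all other computation is free. This is the analogue of the black-box model for nested fixpoints in~\cite{ANP21}. It covers the fixpoint iteration of~\cite{HLP23} as well as Algorithm~\ref{alg:solve}.

\begin{theorem}\label{thm:blackbox}
Let $k\ge2$ and $n\ge1+k(k+1)/2$. There is a colored set $V$ of $n$ nodes with a node $v_0$ such that the following holds for the objective $\varphi_k$ of Example~\ref{ex:even}. A black-box algorithm that finds the winner of $v_0$ with error probability at most $\delta<1/2$ makes at least $(1-2\delta)(k+1)!/2^k$ queries in expectation on some arena. A deterministic one makes at least $k!$ queries on some arena.
\end{theorem}

The proof encodes an AND-OR tree with fan-ins $k,k-1,\dots,1$ into the game in such a way that each query reveals at most one leaf. Hence the last bound in Corollary~\ref{cor:main} is optimal up to the factor $2^{o(k)}$, and no deterministic black-box algorithm attains it.

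\subsection{Explicit Arenas}

The arenas behind Theorem~\ref{thm:blackbox} have exponentially many intermediate nodes, so the theorem does not apply to algorithms that read the graph. For those we have a weaker, conditional bound.

\begin{theorem}\label{thm:circuit}
Suppose that, for some $\delta\in(0,1)$, Emerson-Lei games on explicit arenas can be solved in (expected) time $(k!)^{1-\delta}\poly(n,|\varphi|)$. Then satisfiability of Boolean circuits with $N$ inputs and size $S\ge N$ can be decided in (expected) time $2^{(1-\delta+o(1))N}\poly(S)$.
\end{theorem}

As in the reduction of Casares et al.~\cite{CPPST24} for Rabin games, the players evaluate a formula over and over, and a positional strategy encodes an ordering. Their construction spends two colors on each ordered element. We use a counting objective that spends $1+o(1)$ colors per element, which gives the exact exponent of $k!$.

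\section{Conclusions and Future Work}

We have given a symbolic algorithm for Emerson-Lei games whose dependence on the number of colors is $k!/(2-\varepsilon)^k$, exponentially below the worst-case size of Zielonka trees. Among black-box algorithms the constant $2$ is optimal and randomization cannot be avoided. On explicit arenas, the exponent of $k!$ cannot be lowered without an exponential improvement for circuit satisfiability.

We have not tried to optimize the degree of the polynomial, which is too large for practical use. We leave open whether it can be made independent of $\varepsilon$, and whether a deterministic algorithm that inspects the arena can go below $k!$.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\proofof{Lemma~\ref{lem:dom}}
For item~1, player $x$ keeps the strategy for $D$. The first node outside $D\setminus Y$, if there is one, lies in $D\cap Y$ or in $X$, and hence in $Y$. For item~2, player $x$ uses the strategy for $D'$ and switches to the strategy for $D$ on entering $D$. This works because finite prefixes do not affect the winner.

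For item~3, let $y$ be the opponent of $x$ and let $D\neq\emptyset$. It suffices to find a nonempty first piece $D_1$, since by item~1 we can then continue with $D\setminus D_1$ over $X\cup D_1$. The set $D\cap\CPre_x(X)$ is an $x$-dominion over $X$, so we may assume that it is empty. Then, from every node of $D$, player $y$ can force the next node to lie outside $X$.

For $t\in R(s)$, consider the game $G_t$ that starts in $D\cap V_t$ and stops at the first node outside this set. Player $x$ wins a stopped play if its last node is in $X$, and infinite plays are judged by $\varphi$. The set of nodes of $D\cap V_t$ from which $x$ wins $G_t$ is an $x$-dominion over $X$. If it is nonempty for some $t$, we take it as $D_1$. Otherwise, by determinacy, $y$ wins every $G_t$ from all of $D\cap V_t$. We show that this is impossible.

Player $y$ keeps a pointer $t\in R(s)$ and plays as follows while the play is in $D$. At a node of $D\cap V_t$, she follows a winning strategy for $G_t$ until that game stops. At a node of $D\setminus V_t$, she forces the next node to lie outside $X$ and advances the pointer cyclically. If $R(s)=\emptyset$, she just avoids $X$ in every step.

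If the play leaves $D$, its first node outside $D$ is not in $X$. Suppose that it stays in $D$, and let $I\subseteq l(s)$ be the set of colors it visits infinitely often. If the pointer eventually rests at some $t$, then a suffix of the play follows a winning strategy for $G_t$, so $y$ wins. Otherwise $I\not\subseteq l(t)$ for all $t\in R(s)$. Every subset of $l(s)$ that favors $x$ is contained in the label of a child, so again $y$ wins. This contradicts the assumption that $D$ is an $x$-dominion over $X$.\qed

\section{Proofs for Section~\ref{sec:solve}}

Define the \emph{rank} of a call as the pair $(d_s,h)$, where $h\ge0$ is the least integer with $\theta^hw_j(v)>1$ for all $v\in V$. A proper call has $h\ge1$. Its calls in lines~3 and~14 have rank $(d_s,h-1)$, and those in lines~9 and~11 have a smaller first component. So the recursion terminates, and we can use lexicographic induction on the rank. The open nodes of $A^t$ are $U\cap V_t$, so all recursive calls have valid arguments.

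\proofof{Lemma~\ref{lem:inv}}
By induction, the sets $A_\exists$ and $A_\forall$ only grow and remain disjoint, and they cover $V$ on return. A node that is not open when the loop starts has stamp $0$, and in a call that is not proper all stamps are $0$.

Line~1 is deterministic and does not depend on the direction. A light $x$-dominion $D$ has no node with $w_x(v)>1$, so line~1 gives no node of $D$ to the opponent of $x$. By Lemma~\ref{lem:dom}.1, the part of $D$ that remains open is again a light $x$-dominion. For both items we may therefore assume that line~1 moves no node and that the call is proper. The set $A_i$ then does not change before line~15.

\smallskip\noindent\emph{Dominions of $i$.}
Let $D$ be a light $i$-dominion. We show that all of $D$ stays open until line~15, where it is given to $i$.

As long as $D$ is open, it is light for the calls in lines~3 and~14, because $w_i^+=w_i$. By induction these calls put no node of $D$ into $W_j$. From a node of $D$, player $i$ can force the next node into $D\cup A_i$, which is disjoint from $A_j$. So line~4 moves no node of $D$.

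For the loop we show that, after $a$ audits, $D$ is open and
\[
u_i(D)\le\mu+a\eta^2 .
\]
This holds initially. Since $a\le2q$, it implies $u_i(D)\le1$. Consider the iteration for $t$. By Lemma~\ref{lem:dom}.1, the set $D\cap V_t=D\setminus A^t_i$ is a light $i$-dominion for the calls in lines~9 and~11. By induction it is contained in $W_i$, and so is $D\setminus V_t\subseteq A^t_i$. Hence $D$ is still open after line~13.

Now suppose that $t$ is audited. Nodes of $D\setminus V_t$ have stamp $0$ in both runs and are not flagged. The player not favored by $t$ is $i$. So item~2 for $t$ shows that the flagged nodes of $D\cap V_t$ have $u_i$-weight at most $\eta$. Line~12 thus increases $u_i(D)$ by at most $(\theta-1)\eta=\eta^2$, as required.

\smallskip\noindent\emph{Dominions of $j$.}
Let $D$ be a light $j$-dominion. As $D\cap A_i=\emptyset$, the set $D\setminus A_j$ consists of open nodes at all times before line~15. If $w_j(D)\le1/\theta$, then $D$ is light for the call in line~3. It is then moved to $A_j$ with all stamps $0$, and both items hold.

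Otherwise, fix a partition $D_1,\dots,D_h$ as in Lemma~\ref{lem:dom}.3, where $X$ is the initial value of $A_j$. Let $a$ be least with $w_j(D_1\cup\dots\cup D_a)>1/\theta$. Let $D^-$ be the union of the pieces before $D_a$, and $D^+$ the union of those after it. These sets depend neither on the direction nor on the random choices, and
\[
w_j(D^-)\le1/\theta,\qquad w_j(D^+)<1-1/\theta=\eta/\theta .
\]
By Lemma~\ref{lem:dom}.2, $D^-$ is a $j$-dominion over $X$. It is light for the call in line~3, so $X_a=X\cup D^-\subseteq A_j$ after that line.

If $D_a\subseteq\CPre_j(X_a)$, then $D_a\subseteq A_j$ after line~4. If not, fix $t\in R(s)$ with $D_a\subseteq V_t$. When the iteration for $t$ starts, $D_a\setminus A_j$ is a $j$-dominion over $A_j$ by Lemma~\ref{lem:dom}.1. It lies in $U\cap V_t$, and $u_j=w_j$, so it is light for the call in line~9. Hence $D_a\subseteq A_j$ at the end of this iteration.

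In both cases $D\setminus A_j\subseteq D^+$ after the loop. By Lemma~\ref{lem:dom}.1 and the bound on $w_j(D^+)$, this set is a light $j$-dominion for the call in line~14. So finally $D\subseteq A_j$, which completes item~1.

For item~2, nodes of $D^-$ have stamp $0$, and in the first case so do nodes of $D_a$. In the second case, the stamp of $v\in D_a$ is at most the total share of the children up to and including $t$ in the direction of the run. For two opposite runs, \eqref{eq:share} gives $\rho'(v)+\rho''(v)\le1+p_t\le1+1/q$. So only nodes of $D^+$ can exceed this bound, and $w_j(D^+)\le\eta$.\qed

\proofof{Lemma~\ref{lem:impl}}
We first bound the recursion depth. A call in line~3 or~14 multiplies $w_\exists(v)w_\forall(v)$ by $\theta$, for every $v$. A call in line~9 or~11 multiplies it by at least $\mu\ge1/\theta$, and a chain of nested calls contains at most $k$ calls of this kind. The product starts at $n^{-2}$, and a proper call needs a node at which it is at most $1$. So the depth is $\Oh(k+\log_\theta n+1)$, which is polynomial in $k$, $q$ and $\log n$.

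Every weight function has the form $w_x(v)=\theta^{a(v)}\mu^b/n$. Here $b\le k$ does not depend on $v$, and the integer $a(v)\ge0$ is at most the depth plus $2qk$. Every stamp is a multiple of $1/(k+q^2)!$ in $[0,1]$. So weights and stamps are given by integer functions on $V$ with $\poly(k,q,\log n)$ bits, and we store one subset of $V$ per bit. The test $w_x(v)>1$ compares $a(v)$ with a threshold that is common to all nodes. The additions and comparisons in the algorithm can thus be done for all nodes at once with $\poly(k,q,\log n)$ Boolean set operations.

A proper call at $s$ evaluates $\CPre$ once. It generates the children of $s$ one at a time, by running through the subsets of $l(s)$ in the given direction and testing each against its supersets within $l(s)$. This takes $\Oh(3^{d_s})$ evaluations of $\varphi$. There are at most $2^{d_s}$ children. The charge $4^{d_s}$ therefore covers the work of the call, including lines~1 and~2 of the calls it makes directly, up to a factor $\poly(k,q,\log n)$.

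We note that a coin with rational bias $qp_t$ can be simulated from fair bits by rejection sampling, in space and expected time $\poly(k,q)$.\qed

\proofof{Lemma~\ref{lem:cost}}
Write $B=B(d_s)$. We have $\kappa\ge1$, so $\beta\ge1/2$, and also $\kappa/\beta\le2$. We need two inequalities, where $t\in R(s)$ and $e=d_s-d_t$:
\begin{equation}\label{eq:B}
4^{d_s}\le\frac Bq,\qquad\qquad
B(d_t)=\frac{p_tB}{\beta^e\,e!}\le\frac{p_tB}\beta .
\end{equation}
The first holds as $B\ge q(q^2/2)^{d_s}$, and the second as $\beta^{1-e}\le2^{e-1}\le e!$.

We use induction on the rank. As stamps are at most $1$ and $q\ge12$, the hypothesis implies the following crude bound: a recursive call at a vertex with $d$ colors has expected cost at most $2B(d)$ times the total potential of its open nodes.

A call that is not proper has cost $0$, so let the call be proper. Let $U_0\subseteq U$ be the open nodes after line~1, and put $\Psi=\sum_{v\in U_0}\psi(v)$. Both weights of a node of $U_0$ are at most $1$, so $\Psi\ge1$. We bound the parts of the cost separately.

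\smallskip\noindent\emph{The call itself} is charged at most $B\Psi/q$, by~\eqref{eq:B}.

\smallskip\noindent\emph{Lines 3 and 14.}
In these calls, all open nodes lie in $U_0$ and have potential $\psi(v)/q$. Together they have expected cost at most $4B\Psi/q$.

\smallskip\noindent\emph{Line 11.}
Under the weights $u$, a node $v$ that has been flagged $h$ times in this loop has potential $\kappa\psi(v)q^{-h}$. Child $t$ is audited with probability at most $qp_t$. By~\eqref{eq:B} and~\eqref{eq:share}, all executions of line~11 together have expected cost at most
\[
\sum_{t\in R(s)}qp_t\cdot2B(d_t)\kappa\Psi\le4qB\Psi\sum_{t\in R(s)}p_t^2\le\frac{4B\Psi}q .
\]

\smallskip\noindent\emph{Line 9.}
Condition on the history up to the start of the iteration for $t$. This fixes $A^t$ and $u$, as well as the following two quantities for each $v\in U_0$.
\begin{itemize}
\item Put $y_t(v)=q^{-h}$ if $v$ is still open and has been flagged $h$ times in this loop, and $y_t(v)=0$ if $v$ is no longer open.
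\item Let $\rho^\rightarrow$ and $\rho^\leftarrow$ be the stamps of independent runs of $\Solve(t,A^t,u,\rightarrow)$ and $\Solve(t,A^t,u,\leftarrow)$. Let $f_t(v)$ be the probability that $\rho^\rightarrow(v)+\rho^\leftarrow(v)>1+1/q$.
\end{itemize}
The direction $o'$ is uniform and stamps are at most $1$. So, conditionally,
\[
\mathbb E[\rho'(v)]=\frac12\,\mathbb E[\rho^\rightarrow(v)+\rho^\leftarrow(v)]\le\frac12+\frac1{2q}+\frac{f_t(v)}2 .
\]
We apply the induction hypothesis to both directions and average. By~\eqref{eq:B}, the conditional expected cost of line~9 is at most
\[
\frac{p_tB}\beta\sum_{v\in U_0}\kappa\psi(v)y_t(v)\Big(\frac12+\frac{13}q+\frac{f_t(v)}2\Big)
\le B\sum_{v\in U_0}\psi(v)\,p_t\,y_t(v)\big(1+f_t(v)\big),
\]
where we used the definition of $\beta$ and $\kappa/\beta\le2$. By line~7, we have $\sum_tp_ty_t(v)\le\rho(v)$ on every run. We claim that
\begin{equation}\label{eq:late}
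\mathbb E\Big[\sum_{t\in R(s)}p_t\,y_t(v)f_t(v)\Big]\le\frac3q .
\end{equation}
To see this, we sort the iterations into three kinds, according to the state at their start.
\begin{enumerate}
\item Node $v$ has already been flagged. Then $y_t(v)\le1/q$, so by~\eqref{eq:share} these iterations contribute at most $1/q$.
\item Node $v$ has not been flagged, and $2q$ audits have been made. These iterations contribute at most $1$, and they occur only if at least $2q$ coins of the loop show heads. The number of heads has mean and variance at most $q$. By Chebyshev's inequality, the expected contribution is at most $1/q$.
\item Node $v$ has not been flagged, and fewer than $2q$ audits have been made. The coin is independent of the two runs. So, given the history, $v$ is flagged for the first time in this iteration with probability exactly $qp_tf_t(v)$. A first flagging happens at most once. Hence the sum of $qp_tf_t(v)$ over the iterations of this kind has expectation at most $1$, and their expected contribution is at most $1/q$.
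\end{enumerate}
This proves~\eqref{eq:late}. All executions of line~9 together thus have expected cost at most $B\sum_{v\in U_0}\psi(v)\,\mathbb E[\rho(v)]+3B\Psi/q$.

The four parts add up to at most $B\sum_{v\in U_0}\psi(v)\,\mathbb E[\rho(v)]+(1+4+4+3)B\Psi/q$, which is at most the stated bound.\qed

\section{Proofs for Section~\ref{sec:lower}}

\proofof{Theorem~\ref{thm:blackbox}}
\emph{The arenas.}
Let $P$ be the set of subsets of $C$ with one or two elements. Put $V=\{v_0\}\cup P$, with $\gamma(v_0)=\emptyset$ and $\gamma(S)=S$ for $S\in P$. For larger $n$, add isolated nodes with self-loops. For an ordering $\pi=(c_1,\dots,c_k)$ of $C$, let
\[
X_\pi=\{S\in P\mid\text{the least $a$ with $c_a\in S$ is odd}\}.
\]
All sets $X_\pi$ have the same size $N$, and $0<N<|P|$.

The set $X_\pi$ determines $\pi$. Its singletons give the parity of the position of each color. Its pairs then give the relative order of any two colors of different parity. The position of a color is determined by its parity and the number of earlier colors of the other parity.

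Let $b$ assign a bit to each of the $k!$ orderings. The family
\[
\mathcal F_b=\{X\subseteq P\mid|X|>N\}\cup\{X_\pi\mid b(\pi)=1\}
\]
is upward closed and nonempty, and it does not contain $\emptyset$. In the arena for $b$, player $\exists$ moves from $v_0$ to an intermediate node $X\in\mathcal F_b$. From there $\forall$ moves to some $S\in X$, whose only successor is $v_0$. For $Y\subseteq V$, we have $S\in\CPre_\exists(Y)$ iff $v_0\in Y$, and $v_0\in\CPre_\exists(Y)$ iff $Y\cap P\in\mathcal F_b$. So every query can be answered by reading at most one bit of $b$.

\smallskip\noindent\emph{The winner.}
We claim that $\exists$ wins $v_0$ iff the read-once formula
\[
F(b)=\bigwedge_{c_1}\ \bigvee_{c_2\ne c_1}\ \bigwedge_{c_3\notin\{c_1,c_2\}}\cdots\ b(c_1,\dots,c_k)
\]
is true. View $F$ as a finite game in which $\forall$ picks the colors at odd positions, $\exists$ picks those at even positions, and $\exists$ wins if $b(\pi)=1$. Let player $x$ have a winning strategy $\sigma$ in it. We show that $x$ wins $v_0$.

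Let $\pi$ be consistent with $\sigma$. If $x=\exists$, then $X_\pi\in\mathcal F_b$, and $x$ can force the play from $v_0$ into $X_\pi$. If $x=\forall$, then $X_\pi\notin\mathcal F_b$, and $x$ can force it into $P\setminus X_\pi$. In both cases $x$ can force a node $S$ whose first color in $\pi$ is at a position $a$ of the opponent.

Player $x$ keeps such an ordering $\pi$ in memory and plays in this way. After each visit to a node $S$, with $a$ as above, she updates $\pi$ \emph{at position $a$}. She keeps $c_1,\dots,c_{a-1}$, replaces $c_a$ by the cyclically next color in $C\setminus\{c_1,\dots,c_{a-1}\}$, and completes the ordering consistently with $\sigma$. This is possible because position $a$ belongs to the opponent.

Let $a$ be the least position with infinitely many updates. From some point on, $c_1,\dots,c_{a-1}$ are fixed and are not visited. From then on, $c_a$ cycles through all other colors, and each is visited when it is replaced. So exactly $a-1$ colors are visited finitely often. This number is even if $x=\exists$ and odd if $x=\forall$, so $x$ wins.

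\smallskip\noindent\emph{Counting queries.}
It remains to bound the number of bits needed to evaluate $F$. Such bounds are classical~\cite{SW86,San95}, and we include the short argument. Let $F_h$ consist of the top $h$ levels of $F$, so that $F_0$ is a single variable and $F_k=F$. Let $Q_h$ be the infimum, over algorithms for $F_h$ with error at most $\delta$, of the worst-case expected number of variables read. An algorithm for $F_0$ that reads its variable with probability $p$ errs on a uniform input with probability at least $(1-p)/2$. So $Q_0\ge1-2\delta$.

Let $h\ge1$. The bottom gates of $F_h$ have fan-in $d=k-h+1$ and correspond to the variables of $F_{h-1}$. From an algorithm for $F_h$ we obtain one for $F_{h-1}$ as follows. Place each input bit at an independent uniformly random position of its gate, and fill the other positions with the neutral value of the gate. Run the given algorithm, and read an input bit only when its position is queried.

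Fix the input, one gate, the coins of the algorithm, and the positions chosen in all other gates. Suppose that the algorithm would query $\ell\le d$ distinct positions of this gate if all answers there were neutral. It follows this list until it hits the input bit, so that bit is read with probability $\ell/d$. The expected number of queries to the gate is at least
\[
\sum_{e=1}^{\ell}\frac{d-e+1}d\ \ge\ \frac\ell d\cdot\frac{d+1}2 .
\]
Averaging and summing over the gates gives $Q_h\ge\frac{d+1}2Q_{h-1}$. Hence $Q_k\ge(1-2\delta)(k+1)!/2^k$.

For a deterministic algorithm, place each input bit at the position of its gate that is queried last. Then every bit read costs $d$ queries, and we obtain the bound $k!$.\qed

\proofof{Theorem~\ref{thm:circuit}}
Let $K$ be a circuit with $N$ inputs and size $S$. Put $g=\lceil\log_2N\rceil$, let $b$ be least with $g\lfloor\log_2b!\rfloor\ge N$, and put $k=(g+1)b$. Then $g\log_2b!=(1+o(1))N$ and $b=N^{1-o(1)}$, so $\log k=(1+o(1))\log b$. Hence
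\[
\log_2k!\le(g+1)\,b\log_2k=(1+o(1))N .
\]
It therefore suffices to construct, in polynomial time, a game with $k$ colors that $\exists$ wins iff $K$ is satisfiable.

\smallskip\noindent\emph{A monotone circuit.}
We use variables $y_{a,e,h}$ for $a\in\{1,\dots,g\}$ and $e,h\in\{1,\dots,b\}$. A tuple $(\pi_1,\dots,\pi_g)$ of permutations of $\{1,\dots,b\}$ defines the assignment in which $y_{a,e,h}$ is true iff $\pi_a(e)\le h$. From this assignment, a circuit of polynomial size computes the lexicographic rank in $\{0,\dots,b!-1\}$ of each $\pi_a$. We take the lowest $\lfloor\log_2b!\rfloor$ bits of each rank and feed $N$ of these bits to $K$. Every input of $K$ arises from some tuple.

Next we push all negations to the variables. We replace $\neg y_{a,e,h}$ by a monotone circuit of polynomial size stating that at least $h$ of the variables $y_{a,e',h}$ with $e'\ne e$ are true. On assignments defined by tuples, this does not change the value. We obtain a monotone circuit $M$ that is true on some tuple iff $K$ is satisfiable. After propagating constants, either $M$ is a constant and we are done, or it contains no constants.

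\smallskip\noindent\emph{The game.}
The nodes are the gates and variables of $M$, and the play starts at the output. Player $\exists$ owns the OR gates and $\forall$ owns the AND gates. From a gate one moves to one of its inputs, and from a variable back to the output. The colors are the $gb$ pairs $(a,e)$ and $b$ \emph{markers} $1,\dots,b$. Gates have no colors, and $\gamma(y_{a,e,h})=\{(a,e),h\}$. A set $I$ satisfies $\varphi$ if it contains a marker $h$ such that, for every $a$, it contains at most $h$ colors of the form $(a,e)$. Threshold functions have formulas of polynomial size that can be built in polynomial time, so the same holds for $\varphi$.

Suppose that $M$ is true on a tuple. Then $\exists$ can keep the play in true gates and variables. Every play visits variables infinitely often; let $h$ be the largest marker that it visits infinitely often. Every color $(a,e)$ visited infinitely often has $\pi_a(e)\le h$. For each $a$ there are at most $h$ such colors, so $\exists$ wins.

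Conversely, suppose that $\exists$ wins. The sets violating $\varphi$ are closed under union, since a marker witnessing $I\cup I'\models\varphi$ is also a witness for whichever of $I,I'$ contains it. If the losing sets of a player in a Muller game are closed under union, then that player has positional winning strategies~\cite{Zie98}. Fix such a strategy for $\exists$, and let $Y$ be the set of variables reachable from the output under it. By induction over the reachable gates, $M$ is true on every assignment that makes all of $Y$ true.

Let the \emph{deadline} of $(a,e)$ be the least $h$ with $y_{a,e,h}\in Y$, or $b$ if there is none. For all $a$ and $h$, at most $h$ pairs $(a,e)$ have deadline at most $h$. This is trivial for $h=b$. If it failed for some $h<b$, then $\forall$ could visit the corresponding variables in turn forever. That play has more than $h$ recurring colors $(a,e)$ and no marker above $h$, so $\exists$ would lose.

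For each $a$, sorting by deadline therefore gives a permutation $\pi_a$ such that $\pi_a(e)$ is at most the deadline of $(a,e)$. The resulting tuple makes all of $Y$ true, and hence $M$ as well.\qed

\end{document}
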